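# The sharp diffusion phenomenon for the wave equation with space-dependent damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_{tt}-\Delta u+a(x)u_t=0$ in an exterior domain or in $\mathbb R^N$, $N\ge2$. The damping is only measurable and comparable to a radial function of power-like behaviour. In this class we prove that the diffusion phenomenon holds if and only if $|x|a(x)\to\infty$. In that case we expand the solution to every order, for data of energy regularity, and find the exact size of every remainder. For $a\sim a_0|x|^{-\alpha}$ with $0\le\alpha<1$, this removes the loss $t^\varepsilon$ from the theorem of Sobajima and Wakasugi, gains a further factor $1/\log t$ in planar exterior domains, and shows that the resulting rate is optimal.

## 1. Introduction

Let $N\ge2$. Let $\Omega$ be either $\mathbb R^N$ or an exterior domain with smooth boundary and $0\notin\overline\Omega$. We compare the solutions of the Dirichlet problems
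$$u_{tt}-\Delta u+au_t=0,\qquad (u,u_t)(0)=(u_0,u_1),\tag{1.1}$$
$$av_t-\Delta v=0,\qquad v(0)=f/a,\qquad f:=au_0+u_1 .\tag{1.2}$$
Write $\|U\|_a=\|\sqrt a\,U\|_{L^2}$, and for $\alpha<1$ put
$$\gamma=\frac{N-\alpha}{2(2-\alpha)},\qquad \kappa=\frac{2-2\alpha}{2-\alpha}.$$

### 1.1. Known results

The following results assume that $a$ is positive, at least $C^2$, and satisfies $|x|^\alpha a(x)\to a_0>0$.

* Following Todorova–Yordanov [7] and Wakasugi [8], Sobajima and Wakasugi [1] proved
$$\|u(t)-v(t)\|_a\le C_\varepsilon t^{-\gamma-\kappa+\varepsilon}$$
for $0\le\alpha<1$, radial $a$, and compactly supported data in $H^3\times H^2$. They treated non-radial $a$ in [2].
* For growing damping, $\alpha<0$, they obtained the rate $t^{-\gamma-\kappa/2+\varepsilon}$ in [3].
* For $0\le\alpha<1$ they obtained in [6] an expansion with $n$ terms, provided $n<(N-\alpha)/(2\alpha)$. The data have about $5n$ derivatives. The $L^2$ norm of the remainder is $O(t^{-\gamma+\frac{\alpha}{2(2-\alpha)}-(n-\frac12)\kappa+\varepsilon})$.

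Slowly decaying data are treated in [4, 5]. Weighted energy classes are also the subject of [9], which I have not been able to consult. For $\alpha\ge1$ see [18, 19].

Estimates without loss are known for constant damping [10, 11], and for uniformly positive or asymptotically periodic damping [12, 13, 14]. For constant damping, the logarithmic gain in the plane appears in [15]. Among recent works, [16] studies semigroup decay for unbounded damping. Król, Latushkin and Tomilov [17] develop an abstract theory and stress that a true diffusion phenomenon means $\|u-v\|=o(\|v\|)$. They assume $\sup_{s\neq0}|s|\,\|(-\Delta+\mathrm isa-s^2)^{-1}\|<\infty$, which fails in $L^2$ whenever $a\to0$ at infinity.

### 1.2. Setting

We always assume:

**(A)** The function $a$ is measurable on $\mathbb R^N$ and $a(x)\asymp\Theta(\langle x\rangle)/\langle x\rangle^2$. Here $\Theta$ is an increasing homeomorphism of $[1,\infty)$ such that, for some $0<p\le2\le q$,
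$$c(r/s)^p\le\Theta(r)/\Theta(s)\le C(r/s)^q\qquad(r\ge s\ge1).$$

This covers $a\asymp\langle x\rangle^{-\alpha}\log^\beta(2+|x|)$ for all $\alpha<2$ and $\beta\in\mathbb R$. The effectiveness condition is

**(E)** $|x|a(x)\to\infty$ as $|x|\to\infty$.

The diffusion length is $\rho(t)=\Theta^{-1}(t)$. Put $\ell(t)=\log(2+\rho(t))$ if $N=2$ and $\Omega\ne\mathbb R^2$, and $\ell=1$ otherwise. Define
$$\delta(t)=\frac{\rho(t)^2}{t^2},\qquad A(t)=\frac1{t\rho(t)^{N-2}\ell(t)},\qquad D(t)=\frac1{(t\rho(t)^{N-2})^{1/2}\ell(t)} .$$
Condition (E) is equivalent to $\delta(t)\to0$. For $a\asymp\langle x\rangle^{-\alpha}$ we take $\Theta(r)=r^{2-\alpha}$, so that $\delta=t^{-\kappa}$ and $D=t^{-\gamma}/\ell$. The rescaled damping is
$$a^T(y)=T^{-1}\rho(T)^2a(\rho(T)y),\qquad T\ge1 .$$

Functions on $\Omega$ are extended by zero. We use the norms
$$\|U\|_{L^r_m}=\|\langle\cdot\rangle^mU\|_{L^r},\qquad \|U\|_{H^1_m}=\|U\|_{L^2_m}+\|\nabla U\|_{L^2_m},\qquad |U|_{m,t}=\|U(\rho(t)\,\cdot)\|_{H^1_m}.$$
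Let $\mathcal X=\bigcap_mL^2_m(\Omega)$. We assume $u_0\in H^1_0(\Omega)$ and $u_0,\nabla u_0,u_1\in\mathcal X$, and put $I_m=\|u_0\|_{H^1_m}+\|u_1\|_{L^2_m}$.

If $\Omega=\mathbb R^N$, let $h=1$. Otherwise let $h$ be the positive harmonic function in $\Omega$ that vanishes on $\partial\Omega$, normalised so that $h\to1$ at infinity if $N\ge3$, and $h-\log|x|$ is bounded if $N=2$. Put
$$M=\int_\Omega h\,(au_0+u_1)\,dx,\qquad M_0=\int_\Omega h\,u_0\,dx .$$

For $g\in\mathcal X$ define $W_j=W_j[g]$ by the Dirichlet problems
$$(a\partial_t-\Delta)W_0=0,\quad W_0(0)=g/a;\qquad (a\partial_t-\Delta)W_j=W_{j-1},\quad W_j(0)=0\quad(j\ge1).$$
Thus $v=W_0[f]$. The terms and remainders of our expansion are
$$V_j=(-\partial_t^2)^j\big(W_j[f]+\partial_tW_j[u_0]\big),\qquad e_n=u-\sum_{j<n}V_j .$$

### 1.3. Results

**Theorem 1 (expansion without loss).** Assume (A) and (E). For all integers $n,m\ge0$ there are $m'$ and $C$, independent of the data, such that for $t\ge1$
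$$|e_n(t)|_{m,t}+t\,\|(\partial_te_n)(t,\rho(t)\,\cdot)\|_{L^2_m}\le CI_{m'}A(t)\delta(t)^n .\tag{1.3}$$
In particular,
$$\|e_n(t)\|_a+t^{1/2}\|\nabla e_n(t)\|_{L^2}+\frac{t^{1/2}}{\rho(t)}\|e_n(t)\|_{L^2}\le CI_{m'}D(t)\delta(t)^n .\tag{1.4}$$
The same bounds hold for $u-v$, with $\delta^n$ replaced by $\delta+t^{-1}$.

**Theorem 2 (necessity and optimality).** Assume (A). The following hold as $t\to\infty$, with constants that depend on the data.

(a) If $M\ne0$, then $\|v(t)\|_a\asymp D(t)$ and
$$\sup_{t\le s\le2t}\|u(s)-v(s)\|_a\ge cD(t)\min\{1,\delta(t)\}.$$
Consequently, $\|u-v\|_a=o(\|v\|_a)$ **if and only if** (E) holds.

(b) If $M\neq0$ and (E) holds, then $\|u(t)\|_a\asymp D(t)$ and $\|\nabla u(t)\|_{L^2}^2+\|u_t(t)\|_{L^2}^2\asymp D(t)^2/t$. Moreover, for every $n$,
$$\sup_{t\le s\le 2t}\|e_n(s)\|_a\asymp D(t)\delta(t)^n.$$

(c) If $M=0$ and (E) holds, then $\|e_n(t)\|_a=o(D(t)\delta(t)^n)$ for every $n$.

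**Theorem 3 (profiles of the remainders).** Assume (A) and (E), and that $a^T\to a_*$ in distributions as $T\to\infty$. There are nonzero functions $P_n$ and $\widetilde P$, depending only on $a_*$, such that in every $L^2_m$
$$\frac{e_n(t,\rho(t)\,\cdot)}{A(t)\delta(t)^n}\to MP_n,\qquad \frac{(u-v)(t,\rho(t)\,\cdot)}{A(t)}=\delta MP_1+t^{-1}M_0\widetilde P+o(\delta+t^{-1}).$$
Moreover, $\|e_n(t)\|_a/(D(t)\delta(t)^n)\to|M|\,\|P_n\|_{a_*}$.

**Corollary 4.** Let $a\asymp\langle x\rangle^{-\alpha}$ be measurable, with $\alpha<1$. Then
$$\|u(t)-v(t)\|_a\le CI_{m'}\,t^{-\gamma-\min\{\kappa,1\}}\,\ell(t)^{-1}\qquad(t\ge1).$$
If also $|x|^\alpha a(x)\to a_0$, then $\lim_{t\to\infty}t^{\gamma+\min\{\kappa,1\}}\ell(t)\|u(t)-v(t)\|_a$ exists. With a constant $c=c(N,\alpha,a_0)>0$, this limit

* equals $c|M|$ if $0<\alpha<1$;
* equals $c|M_0|$ if $\alpha<0$;
* is positive exactly when $(M,M_0)\ne(0,0)$, if $\alpha=0$.

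### 1.4. What is new

1. Corollary 4 replaces the rate of [1] by the optimal one. It improves the rate of [3] by a power of $t$, again to the optimal one.
2. The expansion holds to every order. Compared with [6], where the terms are grouped differently, the restriction on $n$ disappears and $(n-\frac12)\kappa-\varepsilon$ becomes the optimal $n\kappa$.
3. Theorems 1 and 2 need no continuity or symmetry of $a$, and no limit at infinity. The data need only $H^1\times L^2$ regularity at every order.
4. Within the class (A), the range of validity is determined exactly. For example, if $a\asymp\langle x\rangle^{-1}\log(2+|x|)$, the diffusion phenomenon holds with optimal relative error $(\log t)^{-2}$.

I do not optimise the weight $m'$, so the results on slowly decaying data are not superseded.

The proof uses the Laplace transform. The resolvent approach to diffusion phenomena appears in [13, 14, 16, 17], and expansions by a hierarchy of parabolic problems appear in [6, 11]. Agmon-type weights, the time cut-off combined with Plancherel's theorem, and rescaling with compactness are classical devices. The key step is Lemma 5, which gives polynomially weighted resolvent bounds at all frequencies under (A) and (E) alone.

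## 2. Preliminaries

Constants never depend on $\lambda$, $T$ or $t$. The weight $m\ge0$ is arbitrary. The letter $m'$ denotes a sufficiently large number that depends on $m$ and the other indices, and may change from line to line.

**Scaling.** By (A),
$$c(t/s)^{1/q}\le\rho(t)/\rho(s)\le C(t/s)^{1/p}\qquad(t\ge s\ge1).\tag{2.1}$$
Hence $\rho,\delta,\ell,A,D$ vary by bounded factors on $[t,2t]$. Also $c\langle x\rangle^{-2}\le a\le C\langle x\rangle^{q}$.

With $\rho=\rho(T)$ and $r=\langle\rho y\rangle/\rho\in[|y|,\langle y\rangle]$, we have $a^T(y)\asymp r^{-2}\Theta(\rho r)/\Theta(\rho)$. Treating $r\le1$ and $r\ge1$ separately gives
$$c\min\{|y|^{q-2},\langle y\rangle^{-2}\}\le a^T(y)\le C\omega(y),\qquad \omega(y):=|y|^{p-2}+\langle y\rangle^{q-2}\ge1 .\tag{2.2}$$

Fix $\sigma\in(N/2,\infty)$ with $(2-p)\sigma<N$. Then $\langle y\rangle^{-q}\omega\in L^\sigma$, so Hölder's inequality gives
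$$\|\omega U\|_{L^r_m}\le C\|U\|_{L^{\tilde r}_{m+q}}\qquad\text{if }\ \frac1r=\frac1{\tilde r}+\frac1\sigma\le1 .\tag{2.3}$$
Define conjugate exponents $r_\pm$ by $1/r_\pm=\frac12\mp\frac1{2\sigma}$. Then $r_-\le\sigma$, and (2.3) applies with $(r,\tilde r)=(r_-,r_+)$. The exponent $r_+$ is finite and Sobolev-subcritical. Hence $H^1_m\subset L^{r_+}_m$, and the embedding $H^1_{m+1}\subset L^2_m\cap L^{r_+}_m$ is compact.

A change of variables gives, with $\rho=\rho(t)$,
$$\|U\|_a=\frac{D(t)}{A(t)}\|U(\rho\,\cdot)\|_{a^t},\qquad |U|_{m,t}=\rho^{-\frac N2}\|\langle x/\rho\rangle^mU\|_{L^2}+\rho^{1-\frac N2}\|\langle x/\rho\rangle^m\nabla U\|_{L^2}.\tag{2.4}$$
By (2.2)–(2.4), estimate (1.3) with $m\ge q$ implies (1.4). Since $N\ge2$, the norm $|U|_{m,t}$ is **nonincreasing in $t$**. At $t=1$ it equals $\|U\|_{H^1_m}$.

**Energy.** For compactly supported data, finite speed of propagation reduces the solvability of (1.1) to the case of bounded $a$. The energy identity shows that
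$$\int(1+(|x|-t)_+)^{2m}(|u_t|^2+|\nabla u|^2)\,dx$$
is nonincreasing. Hence $\mathcal E_m(u;t)=\|u(t)\|^2_{H^1_m}+\|u_t(t)\|^2_{L^2_m}$ satisfies
$$\mathcal E_m(u;t)\le C(1+t-s)^{2m+2}\mathcal E_m(u;s)\qquad(t\ge s).\tag{2.5}$$
By approximation, the solution and (2.5) extend to our class of data.

**Resolvents.** For $\nu\in\{0,1\}$ let $\mathcal V_\nu$ be the completion of $C_c^\infty(\Omega)$ for the squared norm $\int|\nabla U|^2+(a+\nu)|U|^2$. If $\operatorname{Re}\lambda>0$, the form of $-\Delta+\lambda a+\nu\lambda^2$, multiplied by $\bar\lambda$, is coercive on $\mathcal V_\nu$. The Lax–Milgram theorem therefore defines
$$R_\nu(\lambda)=(-\Delta+\lambda a+\nu\lambda^2)^{-1}:\mathcal V_\nu'\to\mathcal V_\nu .$$
Since $\mathcal V_\nu\subset H^1_{-1}\subset L^{r_+}_{-1}$, this operator acts on $\bigcap_mL^{r_-}_m$, which contains $\mathcal X$.

*Convention for Sections 3–5.* Condition (E) is assumed whenever $R_1$ occurs; in particular $\delta$ is then bounded. Statements that involve only $R_0$ use only (A).

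## 3. Weighted resolvent estimates

**Lemma 5.** Let $\operatorname{Re}\lambda>0$, $T=\max\{1,1/|\lambda|\}$, $\rho=\rho(T)$ and $w=\langle x/\rho\rangle$. For $g\in\mathcal X$, the function $U=R_\nu(\lambda)g$ satisfies
$$|\lambda|\int aw^{2m}|U|^2+\int\frac{w^{2m}|\nabla U|^2}{1+\nu|\lambda|\rho w}\le C_m\int w^{2m}|g||U|<\infty .$$

*Proof.* The last integral is finite because $U\in L^2_{-1}$. For $K,n\ge1$ put
$$d=\max\{K\rho,|x|\},\qquad \Phi=\min\{d,n\}^{2m},\qquad \Psi=\frac{\Phi}{1+\nu|\lambda|d},\qquad \chi=\mathbf 1_{\{|x|>K\rho\}} .$$
Then $|\nabla\Phi|\le2m\chi\Phi/d$ and $|\nabla\Psi|\le(2m+1)\chi\Psi/d$. Both weights are bounded and $d^{-2}\le Ca$, so $\Phi U,\Psi U\in\mathcal V_\nu$. Consider the finite quantities
$$X=|\lambda|\int a\Phi|U|^2,\quad Y=\int\Psi|\nabla U|^2,\quad J=\int\Phi|g||U|,\quad Z=\int\Big(\frac{\chi}{d^2}+\frac{\nu|\lambda|}{d}\Big)\Phi|U|^2 .$$

Test the equation with $\Phi\bar U$, multiply by $\bar\lambda/|\lambda|$, and take real parts. The terms containing $\Phi|\nabla U|^2$ and $\nu\Phi|U|^2$ are nonnegative, because $\operatorname{Re}\lambda>0$. Therefore
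$$X\le J+2m\int\chi\,\Phi d^{-1}|U||\nabla U|\le J+2m\sqrt{ZY}.$$
Next test with $\Psi\bar U$ and take real parts. Since $\nu|\lambda|^2\Psi\le\nu|\lambda|\Phi/d$, we get
$$Y\le J+(2m+1)\sqrt{ZY}+Z .$$
Thus $X+Y\le C_m(J+Z)$, with $C_m$ independent of $K$ and $n$.

For $|x|>K\rho$, assumption (A) gives $|\lambda|\,d^2a\ge c|\lambda|\Theta(K\rho)\ge cK^p$. If $\nu=1$, then (E) and the local lower bound on $a$ give
$$\inf_x a(x)d(x)\ge\inf_xa(x)\max\{K,|x|\}\to\infty\qquad(K\to\infty).$$
So we can fix $K$, independently of $\lambda$ and $n$, such that $C_mZ\le X/2$. Now let $n\to\infty$ and use $d\asymp\rho w$. ∎

We apply Lemma 5 with $m+1$ in place of $m$, in two regimes.

**High frequencies, $|\lambda|\ge1$.** Here $w=\langle x\rangle$ and $a\ge cw^{-2}$, so
$$|\lambda|\|U\|_{L^2_m}^2+|\lambda|^{-1}\|\nabla U\|^2_{L^2_m}\le C\|g\|_{L^2_{m+2}}\|U\|_{L^2_m}.$$
It follows that
$$|\lambda|\,\|R_\nu g\|_{L^2_m}+\|R_\nu g\|_{H^1_m}\le C\|g\|_{L^2_{m+2}} .\tag{3.1}$$

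**Low frequencies, $|\lambda|=1/T\le1$.** On $\Omega_T=\rho^{-1}\Omega$ put
$$S_\nu=(-\Delta+\lambda Ta^T+\nu\lambda^2\rho^2)^{-1},\qquad\text{so that}\qquad (R_\nu g)(\rho\,\cdot)=\rho^2S_\nu[g(\rho\,\cdot)].$$
Since $\nu|\lambda|\rho=\nu\,\delta(T)^{1/2}\le C$, the function $U=S_\nu g$ satisfies
$$\int a^T\langle y\rangle^{2m+2}|U|^2+\|\nabla U\|_{L^2_m}^2\le C\|g\|_{L^{r_-}_{m+2}}\|U\|_{L^{r_+}_m}.$$
By (2.2), $a^T\ge c\langle y\rangle^{-2}$ for $|y|\ge\frac12$. With Poincaré's inequality on the unit ball, the left side therefore controls $\|U\|_{H^1_m}^2$. Hence
$$\|S_\nu g\|_{H^1_m}\le C\|g\|_{L^{r_-}_{m+2}} .\tag{3.2}$$

In particular, $R_\nu$ maps $\mathcal X$ into $H^1_0\cap\bigcap_mH^1_m$, locally uniformly in $\lambda$. Multiplication by $a$ preserves $\mathcal X$, and $H_0^1\cap\mathcal X\subset\mathcal V_1\subset\mathcal V_0$. So the usual resolvent identities hold on $\mathcal X$. They show that $R_\nu(\lambda)g$ is holomorphic with values in every $H^1_m$, and that
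$$\partial_\lambda R_\nu=-R_\nu(a+2\nu\lambda)R_\nu,\qquad R_1=R_0-\lambda^2R_0R_1 .\tag{3.3}$$

## 4. Products of resolvents

Let $|\lambda|=1/T\le1$ and $\rho=\rho(T)$. The letter $b$ denotes any multiplier $c_1a^T+c_2$ with $|c_1|+|c_2|\le C$, possibly different at each occurrence. Thus $|b|\le C\omega$. A *chain of length $k$* is a product $SbS\cdots bS$ with $k$ factors $S\in\{S_0,S_1\}$. By (3.2), (2.3) and the Sobolev embedding, every chain $\mathcal C$ satisfies
$$\|\mathcal Cg\|_{H^1_m}\le C\|g\|_{L^{r_-}_{m'}} .\tag{4.1}$$
Long chains satisfy a better estimate, which produces the exact decay rate.

**Lemma 6.** There is $k_0$ such that every chain of length $k>k_0$ satisfies
$$\|\mathcal Cg\|_{H^1_m}\le\frac{C}{\ell(T)}\int\langle\rho y\rangle^{m'}|g(y)|\,dy .$$

*Proof.* Let $G=(1-\Delta)^{-1}$ on $\Omega_T$, with Dirichlet condition. Let $B$ be the radial, decreasing fundamental solution of $1-\Delta$ on $\mathbb R^N$. The maximum principle gives $0\le G(y,z)\le B(y-z)$. Also $B\in L^r_m$ for all $m$ whenever $0\le1-1/r<2/N$.

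*Step 1: reduction to $G$.* We have $S_\nu=G+S_\nu bG$ with $b=1-\lambda Ta^T-\nu\lambda^2\rho^2$. Apply this identity $k_0$ times, each time to the rightmost factor $S$. Then $\mathcal C$ becomes a sum of $2^{k_0}$ terms of the form $\mathcal C'(bG)^{k_0}$, where $\mathcal C'$ is a chain of length between $1$ and $k$. By (4.1), it suffices to bound $(bG)^{k_0}g$ in each $L^{r_-}_m$.

*Step 2: the first factor.* Let $\sigma'$ be the exponent conjugate to $\sigma$. We claim that
$$\|G(\cdot,z)\|_{L^{\sigma'}_m}\le C\langle\rho z\rangle^{m+1}/\ell(T).\tag{4.2}$$
When $\ell\equiv1$, this follows from $G(y,z)\le B(y-z)$.

Let $N=2$ and $\Omega\ne\mathbb R^2$. Choose $r_0>0$ with $\Omega\subset\{|x|>r_0\}$, and put
$$r_1=r_0/\rho,\qquad \theta=B(|z|+r_1)/B(r_1).$$
The function $y\mapsto B(y-z)-\theta B(y)$ is nonnegative on $|y|=r_1$ and tends to $0$ at infinity. In $|y|>r_1$ it is a fundamental solution of $1-\Delta$ with pole $z$. By the maximum principle it is nonnegative there, and hence it dominates $G(y,z)$:
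$$G(y,z)\le|B(y-z)-B(y)|+(1-\theta)B(y).$$
Since $-B'(r)\le C/r$ and $B(r_1)\ge c\,\ell(T)$,
$$0\le1-\theta\le C\log(1+|z|/r_1)/\ell(T)\le C\langle\rho z\rangle/\ell(T).$$
The norm of $B(\cdot-z)-B$ is at most $C|z|\langle z\rangle^m$ in $L^1_m$, because $\nabla B\in L^1_m$. It is at most $C\langle z\rangle^m$ in $L^{2\sigma'}_m$. By interpolation, for some $\beta\in(0,1)$ its norm in $L^{\sigma'}_m$ is at most
$$C|z|^\beta\langle z\rangle^m\le C\rho^{-\beta}\langle\rho z\rangle^{m+1}.$$
As $\rho^{-\beta}\le C/\ell(T)$, this proves (4.2).

By (4.2), Minkowski's inequality and (2.3),
$$\|bGg\|_{L^1_m}\le C\ell(T)^{-1}\int\langle\rho y\rangle^{m'}|g| .$$

*Step 3: the remaining factors.* By the weighted Young inequality and (2.3), the map $bG:L^r_{m+q}\to L^{\tilde r}_m$ is uniformly bounded whenever
$$1\le r\le\tilde r\le\sigma,\qquad \frac1r-\frac1{\tilde r}<\frac2N-\frac1\sigma .$$
The last number is positive, and $r_-\le\sigma$. So a fixed number $k_0-1$ of such steps leads from $L^1$ to $L^{r_-}$. ∎

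**Proposition 7.** Let $i,j,k\ge0$ be integers, and let $Q(\lambda)$ be $\lambda^i$ times a product of $j+1$ resolvents $R_\nu(\lambda)$. Let $g\in\mathcal X$ with $\|g\|_{L^2_{m'}}\le1$, and let $\operatorname{Re}\lambda>0$.

(a) If $|\lambda|=1/T\le1$ and $k\ge2k_0+i$, then $|Q^{(k)}g|_{m,T}\le CT^{k+1-i}\rho(T)^{2j}A(T)$.

(b) If $|\lambda|\le1$, then $\|Q^{(k)}g\|_{H^1_m}\le C|\lambda|^{-C}$.

(c) If $|\lambda|\ge1$, then $|\lambda|\|Q^{(k)}g\|_{L^2_m}+\|Q^{(k)}g\|_{H^1_m}\le C|\lambda|^i$. If only $R_0$ occurs, the bound is $C|\lambda|^{i-k}$.

*Proof.* By Leibniz's rule we may assume $i=0$. By (3.3), each derivative acts in one of two ways: it adds one resolvent and one factor $a+2\nu\lambda$, or it replaces an existing factor $a+2\lambda$ by $2$. Suppose these occur $k_1$ and $k_2$ times. Then $k_1+k_2=k$ and $k_2\le k_1$, and $k_2=0$ if only $R_0$ occurs. The resulting product has $j+1+k_1$ resolvents and $k_1-k_2$ factors $a+2\nu\lambda$, each standing between two resolvents. Part (c) now follows from (3.1).

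For $|\lambda|=1/T\le1$ we have
$$a(\rho y)+2\nu\lambda=T\rho^{-2}\big(a^T(y)+2\nu\lambda\rho^2/T\big),\qquad |\lambda|\rho^2/T=\delta(T).$$
After rescaling, the product therefore equals $\rho^{2j+2}T^k\delta(T)^{k_2}$ times a chain of length at least $1+k/2$, applied to $g(\rho\,\cdot)$. Part (b) follows from (4.1), (2.4) and (2.1). If $k\ge2k_0$, Lemma 6 gives the bound
$$C\rho^{2j+2-N}T^k\ell(T)^{-1}\|g\|_{L^1_{m'}},$$
which yields (a). ∎

## 5. Proof of Theorem 1

Functions of $t$ are extended by zero to $t<0$, and hats denote Laplace transforms. Derivatives of $W_j$ are taken in the sense of distributions on $\mathbb R$; this does not affect their values for $t>0$.

### 5.1. Inversion

**Lemma 8.** Let $\Lambda>0$ satisfy $\Lambda(T)\le C(t/T)^L\Lambda(t)$ for $1\le T\le t$, and let $k>L$ be an integer. Let $Y$ be an $H^1_m$-valued distribution supported in $[0,\infty)$, with $e^{-\mu t}Y$ tempered for all $\mu>0$. Suppose that, for $0<\operatorname{Re}\lambda\le1$,
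$$|\widehat Y^{(k)}(\lambda)|_{m,T}\le T^{k+1}\Lambda(T)\quad(|\lambda|=1/T\le1),\qquad \|\widehat Y^{(k)}(\lambda)\|_{H^1_m}\le|\lambda|^{-2}\quad(|\lambda|\ge1).$$
Then $Y$ is continuous for $t>0$, and $|Y(t)|_{m,t}\le C\Lambda(t)$ for $t\ge1$.

*Proof.* For $0<\mu\le1$, Fourier inversion gives the absolutely convergent integral
$$(-t)^kY(t)=\frac1{2\pi}\int_{\mathbb R}e^{(\mu+\mathrm i\tau)t}\,\widehat Y^{(k)}(\mu+\mathrm i\tau)\,d\tau .$$
For $t\ge1$ take $\mu=1/t$. Then $T\le t$ on the line of integration. The monotonicity of the norms gives
$$t^k|Y(t)|_{m,t}\le C+Ct^L\Lambda(t)\int_{\mathbb R}|t^{-1}+\mathrm i\tau|^{L-k-1}d\tau\le C+Ct^k\Lambda(t).$$
Finally, $1\le Ct^L\Lambda(t)$. ∎

By (2.1), every function $\Lambda(T)=T^{-i}\rho(T)^{2j}A(T)$ satisfies the hypothesis for some $L$.

### 5.2. The parabolic terms

Let $\mathcal L=a^{-1}\Delta$ be the self-adjoint operator in $L^2(a\,dx)$ with form domain $\mathcal V_0$. The precise definitions of the $W_j$ are
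$$W_0(t)=e^{t\mathcal L}(g/a),\qquad W_j(t)=\int_0^te^{(t-s)\mathcal L}\big(W_{j-1}(s)/a\big)\,ds.$$
By Proposition 7(b),(c), the function $R_0^{j+1}g$ lies in the $L^2_m$-valued Hardy space of every half-plane $\operatorname{Re}\lambda>\mu>0$. The Paley–Wiener theorem and induction on $j$ now show that the integrals above are defined, that $\widehat W_j=R_0^{j+1}g$, and that $e^{-\mu t}W_j\in L^2(0,\infty;L^2_m)$ for all $m$.

Apply Proposition 7 and Lemma 8 to $\lambda^iR_0^{j+1}g$, with $k$ large. We find that $W_j\in C^\infty((0,\infty);H^1_m)$ and
$$|\partial_t^iW_j[g](t)|_{m,t}\le Ct^{-i}\rho(t)^{2j}A(t)\|g\|_{L^2_{m'}}\qquad(t\ge1).\tag{5.1}$$
This estimate does not use (E).

### 5.3. The expansion

We have $\widehat u=R_1(f+\lambda u_0)$ and $\widehat V_j=(-\lambda^2)^jR_0^{j+1}(f+\lambda u_0)$. Iterating the second identity in (3.3) gives
$$\widehat e_n=(-\lambda^2)^nR_0^nR_1(f+\lambda u_0).\tag{5.2}$$

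Fix $n$ and $m$. Choose $k$ large depending on $n$, and then $K$ large depending on $k$ and $m$. Take $\eta\in C_c^\infty(0,1)$ with $\widehat\eta(\lambda)=1+O(\lambda^K)$ at $\lambda=0$. This is possible because it prescribes only finitely many moments of $\eta$. With convolution in time, write
$$e_n=Y+z,\qquad Y=\eta*u-\sum_{j<n}V_j,\qquad z=u-\eta*u .$$
By Proposition 7(b),(c) and the choice of $K$, for $0\le l\le k$ and $0<\operatorname{Re}\lambda\le1$,
$$\|\partial_\lambda^l[(1-\widehat\eta)R_1]g\|_{H^1_m}+\|\partial_\lambda^l[\lambda(1-\widehat\eta)R_1]g\|_{L^2_m}\le C\|g\|_{L^2_{m'}} .\tag{5.3}$$

*Estimate of $Y$.* Let $i\in\{0,1\}$. For $|\lambda|=1/T\le1$ write $\widehat Y=\widehat e_n-(1-\widehat\eta)\widehat u$. By (5.2), Proposition 7(a) and (5.3),
$$|\partial_\lambda^k(\lambda^i\widehat Y)|_{m,T}\le CI_{m'}\big(T^{k+1-i}A(T)\delta(T)^n+1\big).$$
The term $1$ is absorbed by the first term, because $k$ is large.

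For $|\lambda|\ge1$ and $0<\operatorname{Re}\lambda\le1$, write $\widehat Y=\widehat\eta\,\widehat u-\sum_{j<n}\widehat V_j$. There $\widehat\eta$ and its derivatives decrease rapidly. So for $k\ge 2n+2$, Proposition 7(c) gives $\|\partial_\lambda^k(\lambda^i\widehat Y)\|_{H^1_m}\le CI_{m'}|\lambda|^{-2}$. Lemma 8 yields
$$|\partial_t^iY(t)|_{m,t}\le CI_{m'}\,t^{-i}A(t)\delta(t)^n\qquad(i=0,1).\tag{5.4}$$

*Estimate of $z$.* Let $\zeta(t)$ be smooth, with $\zeta=0$ for $t\le\frac12$ and $\zeta=1$ for $t\ge1$. Then $\zeta u$ solves the damped wave equation with zero data and source
$$F=2\zeta'u_t+(\zeta''+a\zeta')u.$$
This source is supported in $0\le t\le1$. By (2.5), $\|F(t)\|_{L^2_m}\le CI_{m+q}$ for every $m$.

The function $\tilde z=\zeta u-\eta*(\zeta u)$ equals $z$ for $t\ge2$, and its Laplace transform is $(1-\widehat\eta)R_1\widehat F$. Apply (5.3), Leibniz's rule and Plancherel's theorem on the line $\operatorname{Re}\lambda=\mu$, and let $\mu\downarrow0$. This gives
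$$\int_2^\infty t^{2k}\mathcal E_m(z;t)\,dt\le CI_{m'}^2 .$$
For $t\ge1$ the function $z$ solves the homogeneous equation. Hence (2.5) gives, for $t\ge3$,
$$\mathcal E_m(z;t)\le C\int_{t-1}^t\mathcal E_m(z;s)\,ds\le CI_{m'}^2\,t^{-2k}.\tag{5.5}$$

Since $k$ is large, $t^{1-k}\le CA(t)\delta(t)^n$. Rescaling by $\rho\ge1$ does not increase the norms in (1.3). So (5.4) and (5.5) prove (1.3) for $t\ge3$. For $1\le t\le3$ it follows from (2.5) and (5.1).

Finally,
$$u-v=e_1+\partial_tW_0[u_0].\tag{5.6}$$
Together with (5.1), this gives the assertion on $u-v$. ∎

## 6. Scaling limits

This section uses only (A). By (2.2), every sequence $T\to\infty$ has a subsequence along which
$$\langle y\rangle^{-q}a^T\rightharpoonup\langle y\rangle^{-q}a_*\quad\text{weakly in }L^\sigma .\tag{6.1}$$
The limit $a_*$ again satisfies (2.2).

Write $U^T\Rightarrow U$ for convergence in $L^2_m\cap L^{r_+}_m$ for every $m$. Since $2/r_+=1/\sigma'$, this convergence and (6.1) allow us to pass to the limit in $\int a^T|U^T|^2$. They also allow it in integrals of $a^TU^T$ and $a^T|U^T|$ against polynomially bounded functions.

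For $g\in\mathcal X$ put
$$W_j^T(s,y)=\frac{W_j[g](Ts,\rho(T)y)}{\rho(T)^{2j}A(T)} .$$

**Lemma 9.** Suppose (6.1) holds along a sequence. There are functions $\Gamma_j\in\bigcap_mC^\infty((0,\infty);H^1_m(\mathbb R^N))$, depending only on $a_*$, such that
$$(a_*\partial_s-\Delta)\Gamma_j=\Gamma_{j-1}\quad(\Gamma_{-1}=0),\qquad \int a_*\Gamma_0(s)\,dy=1,$$
and, for all $i,j\ge0$ and $g\in\mathcal X$, locally uniformly in $s>0$,
$$\partial_s^iW_j^T(s)\Rightarrow\Big(\int_\Omega hg\Big)\,\partial_s^i\Gamma_j(s).$$
Moreover, $\partial_s^i\Gamma_0(s)\ne0$ for all $i\ge0$ and $s>0$.

*Proof. Compactness.* By (5.1) and (2.1), each $\partial_s^iW_j^T$ is bounded in every $H^1_m$, locally uniformly in $s>0$. The compact embedding and the Arzelà–Ascoli theorem give a subsequence that converges in the stated sense. Its limits $Z_j$ lie in $\bigcap_mC^\infty((0,\infty);H^1_m)$.

We have $(a^T\partial_s-\Delta)W_j^T=W_{j-1}^T$ in $\Omega_T$, with $W^T_{-1}=0$. Hence
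$$(a_*\partial_s-\Delta)Z_j=Z_{j-1}\qquad(Z_{-1}=0)\tag{6.2}$$
for $y\ne0$. All terms belong to $H^{-1}(\mathbb R^N)$. Since $N\ge2$, the space $C_c^\infty(\mathbb R^N\setminus\{0\})$ is dense in $H^1(\mathbb R^N)$. So (6.2) holds on all of $\mathbb R^N$.

*Mass.* The function $U=R_0g$ belongs to $H^1_0\cap\bigcap_mH^1_m$. Since $h$ is harmonic and $\nabla h$ is bounded, $\int\nabla U\cdot\nabla h=0$. Testing the equation for $U$ with cut-offs of $h$ gives $\lambda\int ahU=\int hg$. Therefore $\int ahW_0(t)=\int hg$ for all $t>0$, that is,
$$\int a^T\,W_0^T(s)\,\frac{h(\rho(T)y)}{\ell(T)}\,dy=\int hg .$$
The quotient $h(\rho(T)y)/\ell(T)$ is bounded by $C\langle y\rangle$ and tends to $1$ for $y\neq0$. Thus
$$\int a_*Z_0(s)\,dy=\int hg .\tag{6.3}$$

*Behaviour as $s\to0$.* For $l\in\{0,1\}$, (5.1) and (2.2) give $\int a|x|^l|W_j(t)|\,dx\le C\rho(t)^{2j+l}/\ell(t)$. Equivalently, for $Ts\ge1$,
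$$\int a^T|y|^l|W_j^T(s)|\,dy\le C\,\frac{\ell(T)}{\ell(Ts)}\Big(\frac{\rho(Ts)}{\rho(T)}\Big)^{2j+l}.$$
For fixed $s$ we have $\ell(T)/\ell(Ts)\to1$. By (2.1),
$$\int a_*|y|^l|Z_j(s)|\,dy\le Cs^{(2j+l)/q}\qquad(0<s\le1,\ l=0,1).\tag{6.4}$$

*Uniqueness.* We claim that (6.2)–(6.4) determine the $Z_j$. By induction on $j$, it suffices to show that a solution of $a_*Z_s=\Delta Z$ in the same regularity class vanishes if, as $s\to0$,
$$\int a_*|Z(s)|\le C,\qquad \int a_*Z(s)\to0,\qquad \int a_*|y||Z(s)|\to0 .$$

Let $\mathcal L_*$ be the generator in $L^2(a_*dy)$ associated with the closure of the form $\int|\nabla U|^2$ on $C_c^\infty(\mathbb R^N)$. The form is closable because, by (2.2) and Poincaré's inequality, its form norm controls $H^1_{\rm loc}$. By the Beurling–Deny criterion, $e^{\tau\mathcal L_*}$ is $L^\infty$-contractive. The equation gives $Z(s_1)=e^{(s_1-s)\mathcal L_*}Z(s)$ for $0<s<s_1$.

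Take $\varphi\in C_c^\infty(\mathbb R^N\setminus\{0\})$ and put $\psi_\tau=e^{\tau\mathcal L_*}\varphi$. Both $\varphi$ and $\mathcal L_*\varphi=a_*^{-1}\Delta\varphi$ are bounded. Hence $|\psi_\tau|\le C$ and $|\Delta\psi_\tau|\le Ca_*$, uniformly in $\tau$. Since $a_*\in L^\sigma_{\rm loc}$ with $\sigma>N/2$, the interior $W^{2,\sigma}$ estimate and the Sobolev embedding give
$$|\psi_\tau(y)-\psi_\tau(0)|\le C|y|^\beta$$
for some $\beta\in(0,1)$. By Hölder's inequality,
$$\Big|\int a_*Z(s_1)\varphi\Big|=\Big|\int a_*Z(s)\psi_{s_1-s}\Big|\le C\Big|\int a_*Z(s)\Big|+C\Big(\int a_*|y||Z(s)|\Big)^\beta .$$
The right side tends to $0$ as $s\to0$. So $Z=0$, which proves the claim.

Define $\Gamma_j$ as the limit obtained from one $g$ with $\int hg=1$. By uniqueness and linearity, $\Gamma_j$ depends only on $a_*$, and every subsequential limit equals $(\int hg)\Gamma_j$. Hence the whole sequence converges.

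*Non-degeneracy.* Suppose $\partial_s^i\Gamma_0(s)=0$ for some $i\ge1$. Then $\partial_s^{i-1}\Gamma_0(s)$ is harmonic and in $L^2(\mathbb R^N)$, so it vanishes. By descent $\Gamma_0(s)=0$. This is impossible, because $\int a_*\Gamma_0(s)=1$. ∎

## 7. Proofs of Theorems 2 and 3 and Corollary 4

**Proof of Theorem 2.** The upper bounds follow from (5.1) and Theorem 1. For the kinetic energy, note that (1.3) gives $\|u_t\|_{L^2}\le CDt^{-1/2}\delta^{1/2}$.

If a lower bound, or assertion (c), were false, it would fail along a sequence $T\to\infty$. After passing to a subsequence we could assume (6.1). So it suffices to argue along sequences that satisfy (6.1). We take $g=f$ in Lemma 9.

(a) By (2.4) and Lemma 9,
$$\|v(T)\|_a/D(T)\to|M|\,\|\Gamma_0(1)\|_{a_*}>0.$$

The function $z^T(s,y)=(u-v)(Ts,\rho(T)y)/A(T)$ satisfies
$$\big(\delta(T)\partial_s^2+a^T\partial_s-\Delta\big)z^T=-\delta(T)\,\partial_s^2W_0^T\quad\text{in }(0,\infty)\times\Omega_T .$$
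By Lemma 9 there is $\varphi\in C_c^\infty((1,2)\times(\mathbb R^N\setminus\{0\}))$ with $\iint\varphi\,\partial_s^2\Gamma_0\ne0$. On its support, $a^T\asymp1$. For large $T$, test the equation with $\varphi$ and move the derivatives on the left onto $\varphi$. This gives
$$\Big|\iint\varphi\,\partial_s^2W_0^T\Big|\le C_\varphi\Big(1+\frac1{\delta(T)}\Big)\sup_{1\le s\le2}\|z^T(s)\|_{a^T}.$$
The left side has a positive limit. By (2.4), this is the required lower bound.

If (E) fails, then $\limsup\delta>0$, so $\|u-v\|_a/\|v\|_a$ does not tend to $0$. If (E) holds, it tends to $0$ by Theorem 1.

(b), (c) Write $e_n=V_n+e_{n+1}$. By Theorem 1 and (5.1),
$$\big|e_n(t)-(-\partial_t^2)^nW_n[f](t)\big|_{m,t}\le CA\delta^n(\delta+t^{-1}).$$
Lemma 9 therefore gives, uniformly for $1\le s\le2$,
$$\frac{e_n(Ts,\rho(T)\,\cdot)}{A(T)\delta(T)^n}\Rightarrow M(-\partial_s^2)^n\Gamma_n(s).\tag{7.1}$$
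With (2.4), this proves (c).

Suppose that $\partial_s^{2n}\Gamma_n$ vanished on $[1,2]$. Applying $a_*\partial_s-\Delta$ a total of $n$ times would give $\partial_s^{2n}\Gamma_0=0$ there, contrary to Lemma 9. So (7.1) proves the lower bound for $e_n$ when $M\neq0$.

The case $n=0$, $s=1$ of (7.1) gives the lower bound for $\|u(T)\|_a$. By weak lower semicontinuity it also gives
$$\liminf\, T^{1/2}\|\nabla u(T)\|_{L^2}/D(T)\ge|M|\,\|\nabla\Gamma_0(1)\|_{L^2}>0 .$$
This completes the proof. ∎

**Proof of Theorem 3.** By (2.2), the hypothesis implies (6.1) as $T\to\infty$, with no need for subsequences. Put
$$P_n=(-\partial_s^2)^n\Gamma_n(1),\qquad \widetilde P=\partial_s\Gamma_0(1).$$
The asserted limits follow from (7.1), (5.6), Lemma 9 with $g=u_0$, and (2.4). They hold in the stronger sense $\Rightarrow$.

Lemma 9 gives $\widetilde P\neq0$. If $P_n=0$, then $\|e_n\|_a=o(D\delta^n)$ for all data, which contradicts Theorem 2(b). ∎

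**Proof of Corollary 4.** Take $\Theta(r)=r^{2-\alpha}$. The upper bound is Theorem 1.

If $|x|^\alpha a\to a_0$, then $a^T(y)=\rho^\alpha a(\rho y)\to a_*(y)=a_0|y|^{-\alpha}$ in $L^1_{\rm loc}$, by dominated convergence. Use the expansion of $u-v$ in Theorem 3, in the sense $\Rightarrow$, together with (2.4). The limit equals

* $|M|\,\|P_1\|_{a_*}$ if $\kappa<1$, that is, $0<\alpha<1$;
* $|M_0|\,\|\widetilde P\|_{a_*}$ if $\kappa>1$, that is, $\alpha<0$;
* $\|MP_1+M_0\widetilde P\|_{a_*}$ if $\alpha=0$.

In the last case the limit is positive when $M\ne0$, by Theorem 2(a). It is also positive when $M=0$ and $M_0\ne0$, because $\widetilde P\neq0$. ∎

**Remark.** For $a_*=a_0|y|^{-\alpha}$, the uniqueness proved in Lemma 9 identifies
$$\Gamma_0(s,y)=c\,s^{-2\gamma}\exp\Big(-\frac{a_0|y|^{2-\alpha}}{(2-\alpha)^2s}\Big),\qquad \int a_*\Gamma_0\,dy=1.$$
The obstacle affects the leading term of each remainder only through $h$ and, in the plane, through $\ell$.
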